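# Tempered overfitting of kernel interpolation in fixed dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mallinar et al. predicted from a Gaussian ansatz that ridgeless kernel regression with eigenvalues $j^{-\alpha}$ has limiting excess risk $(\alpha-1)\sigma^2$. For actual kernels, the best general upper bound has been $\tilde O(n^{2(\alpha-1)})$. We prove that the risk is bounded when $\alpha<2$, under a standard regularity condition, and that this fails for every $\alpha>2$. We prove that the risk has a finite positive limit for the Laplace kernel in every dimension, and for deep ReLU neural tangent kernels on $\mathbb S^d$, $d\ge2$. For Matérn kernels we identify the limit and determine exactly when it is finite. The predicted constant is wrong in general but asymptotically exact as $d\to\infty$.

## 1. The problem and the results

Let $k$ be a bounded measurable kernel with separable RKHS $H$. Let $X_1,\dots,X_n$ be i.i.d. with law $\mu$ on $\mathcal X$, and write $\|\cdot\|$ for the $L^2(\mu)$ norm. We observe $f^*(X_i)+\epsilon_i$, where $f^*\in H$. The errors are i.i.d., centered, independent of the design, and have variance $\sigma^2>0$.

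Let $L_i$ be the function of least $H$-norm with $L_i(X_j)=\delta_{ij}$. The minimum-norm interpolant $\hat f$ has excess risk
$$R_n=\mathbb E_\epsilon\|\hat f-f^*\|^2=B_n+\sigma^2V_n,$$
$$B_n=\Big\|f^*-\sum_if^*(X_i)L_i\Big\|^2,\qquad V_n=\sum_i\|L_i\|^2 .$$
Following Mallinar et al. [2], overfitting is *tempered* if $\lim\mathbb ER_n\in(0,\infty)$ and *catastrophic* if the limit is infinite.

### Previous results

Replacing the eigenfunctions by independent Gaussian variables, [2] predicted $\mathbb ER_n\to(\alpha-1)\sigma^2$ for Mercer eigenvalues $j^{-\alpha}$. In particular, the Laplace kernel and the ReLU neural tangent kernel (NTK) should be tempered. The following has been proved.

* **Independent features.** Constant upper and lower bounds hold for independent sub-Gaussian features (Cheng et al. [4]). The kernels above do not have such features.
* **Lower bounds.** Constant lower bounds hold for various Sobolev kernels: see Rakhlin–Zhai [6], Buchholz [7], Haas et al. [8] and Karhadkar et al. [9]. These do not distinguish tempered from catastrophic overfitting.
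* **Upper bounds.** Apart from explicit one-dimensional examples, the best bound I know is $V_n=\tilde O(n^{2(\alpha-1)})$ with high probability, due to Barzilai and Shamir [3]. For the Laplace kernel and the NTK on $\mathbb S^d$, this is $\tilde O(n^{2/d})$. Cheng et al. [5] ask how tight it is, and observe divergence numerically in a low-dimensional example.

### New results

For $\tau>0$, let $K_\tau$ be the reproducing kernel of $H$ under the norm
$$\|f\|_\tau^2=\|f\|^2+\tau\|f\|_H^2 .$$
For $\alpha>1$, condition $(P_\alpha)$ says that there is $A$ such that, for all $x\in\mathcal X$,
$$K_\tau(x,x)\le A\tau^{-1/\alpha}\quad(\tau>0),\qquad K_\tau(x,x)\ge A^{-1}\tau^{-1/\alpha}\quad(0<\tau\le1).$$
It follows from the regularity conditions used in [3], namely that the Mercer pairs satisfy $\lambda_j\asymp j^{-\alpha}$, $\sum_{j\le m}\psi_j(x)^2\lesssim m$ and $\sum_{j>m}\lambda_j\psi_j(x)^2\asymp m^{1-\alpha}$. To see this, split $K_\tau(x,x)=\sum_j\psi_j(x)^2\lambda_j/(\lambda_j+\tau)$ at $j\approx\tau^{-1/\alpha}$.

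**Theorem 1.** Under $(P_\alpha)$, $\mathbb EB_n\to0$ and $\inf_n\mathbb EV_n>0$. If $\alpha<2$, then $\sup_n\mathbb EV_n<\infty$.

In the *Sobolev setting*, $\mathcal X$ is a bounded Lipschitz domain in $\mathbb R^d$ or the sphere $\mathbb S^d$. The law $\mu$ has a density $p$ bounded above and away from zero, and the RKHS on $\mathcal X$ is $H^s(\mathcal X)$ with an equivalent norm. We put
$$\nu=s-d/2>0,\qquad \alpha=2s/d=1+2\nu/d .$$

**Theorem 2.** In the Sobolev setting, $(P_\alpha)$ holds. If $d\ge3$, then $\sup_n\mathbb EV_n<\infty$ for every $s>d/2$.

We obtain limits in two cases of the Sobolev setting.

* **(E)** $\mathcal X\subset\mathbb R^d$, and $k$ is a Matérn kernel of smoothness $\nu$ and fixed bandwidth. The Laplace kernel is the case $\nu=1/2$.
* **(S)** $\mathcal X=\mathbb S^d$, and $k$ is a dot-product kernel with eigenvalue $b_\ell>0$ on spherical harmonics of degree $\ell$. The sequence $\ell^{2s}b_\ell$ has limits $c_+,c_-\in(0,\infty)$ along even and odd $\ell$. Either $d\ge3$ or $\alpha<2$.

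Let $\Pi$ be a unit-intensity Poisson process in $\mathbb R^d$. Let $u_\Pi$ minimize $\|(-\Delta)^{s/2}u\|_2$ among $u\in H^s(\mathbb R^d)$ with $u(0)=1$ and $u|_\Pi=0$. We will show that $u_\Pi$ exists almost surely. Define
$$\Theta(d,\nu)=\mathbb E\|u_\Pi\|_2^2\in(0,\infty].$$

**Theorem 3.** In cases (E) and (S), there is a constant $\Theta$ such that $R_n\to\sigma^2\Theta$ in probability and $\mathbb ER_n\to\sigma^2\Theta$. In case (S), $0<\Theta<\infty$. In case (E), and in case (S) with $c_+=c_-$, we have $\Theta=\Theta(d,\nu)$, whatever the domain, density and bandwidth.

**Theorem 4.**

(a) $\Theta(d,\nu)<\infty$ if and only if
$$d\ge3,\qquad\text{or}\quad d=2,\ \nu\le1,\qquad\text{or}\quad d=1,\ \nu<3/4 .$$

(b) If $a=2\nu/d\le1/8$, then $|\Theta(d,\nu)-a|\le Ca^2\log(1/a)$, with $C$ absolute.

These theorems have the following consequences.

1. The Laplace kernel is tempered in every dimension. Its limiting excess risk is $\sigma^2\big(1/d+O(d^{-2}\log d)\big)$ as $d\to\infty$.
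2. The ReLU NTK of any depth at least 3 is tempered on $\mathbb S^d$, $d\ge2$. It has the asymptotics in (S), with $\nu=1/2$, by Bietti and Bach [10, Corollary 3]. All $b_\ell$ are positive because its Taylor coefficients are nonnegative, with infinitely many nonzero coefficients of each parity.
3. The threshold in Theorem 1 is sharp. For every $\alpha>2$, the planar Matérn kernel with $\nu=\alpha-1$ satisfies $(P_\alpha)$, yet $R_n\to\infty$ in probability.

For $d=1$ and $\nu=1/2$, $u_\Pi$ is a hat function over two independent exponential gaps. So $\Theta(1,1/2)=2/3$, whereas the ansatz predicts $1$. We do not decide the endpoint $\alpha=2$ for general kernels, and we treat only targets in $H$.

### Method

The starting point is the idea Liu, Shang and Cheng [1] use for distributed ridge regression. They control the estimator through
$$\xi=\sup_{\|f\|_\tau=\|g\|_\tau=1}\Big|\frac1n\sum_i(fg)(X_i)-\int fg\,d\mu\Big|,$$
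which they bound using the equivalent kernel $K_\tau$. Their bound makes $\xi$ small when $n$ exceeds the effective dimension by a logarithmic factor.

Interpolation operates where the effective dimension is of order $n$, and there $\xi$ need not be small. We therefore count the large eigenvalues of the same bilinear form instead of bounding the largest one. The same norm then gives a small-ball estimate and localizes the problem.

Throughout, $c$ and $C$ are positive constants independent of $n\ge2$.

## 2. Proof of Theorem 1

Let $N_m=\{f\in H:f(X_1)=\dots=f(X_m)=0\}$. Define the positive trace-class operator $Q_m$ on $N_m$ by $\langle Q_mf,f\rangle_H=\|f\|^2$.

**Lemma 5.** Suppose $K_\tau(x,x)\le\kappa$ on $\mathcal X$. The expected number of eigenvalues of $Q_m$ exceeding $\tau$ is at most $6\kappa e^{-m/(8\kappa)}$.

*Proof.* Work with the inner product of $\|\cdot\|_\tau$. Put
$$v_i=K_\tau(X_i,\cdot),\qquad T=\mathbb E\,v_i\otimes v_i,\qquad T_m=\frac1m\sum_{i\le m}v_i\otimes v_i .$$
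Then $0\preceq T\preceq I$ and $\operatorname{tr}T\le\kappa$. Every nonzero $f$ in the span of the eigenvectors being counted satisfies
$$\langle(T-T_m)f,f\rangle_\tau=\langle Tf,f\rangle_\tau=\|f\|^2>\tfrac12\|f\|_\tau^2 .$$
So the count is at most $2\kappa$, which suffices if $u:=m/\kappa\le8$. It is also at most the number $M$ of eigenvalues of $T-T_m$ exceeding $1/2$.

To bound $\mathbb EM$ we may assume finite dimension, by compressing to increasing subspaces with dense union and using Fatou's lemma. For $\theta=1/(2\kappa)$, the inequality $e^{-x}\le1-x+x^2/2$ on $[0,\infty)$ gives
$$\mathbb Ee^{-\theta v_i\otimes v_i}\preceq I-\theta T+\tfrac12\theta^2\kappa T\preceq\exp\big(-\theta T+\tfrac12\theta^2\kappa T\big).$$
Independent symmetric random matrices satisfy $\mathbb E\operatorname{tr}e^{\sum S_i}\le\operatorname{tr}\exp\sum\log\mathbb Ee^{S_i}$ [11, Lemma 3.4]. Apply this to the matrices $-\theta v_i\otimes v_i$ and the constant matrix $m\theta T$. For $D=m\theta(T-T_m)$, it gives $\mathbb E\operatorname{tr}e^D\le\operatorname{tr}e^{uT/8}$.

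As in Minsker [12], use $\phi(x)=e^x-1-x\ge0$. Since $\mathbb ED=0$,
$$\phi(u/4)\,\mathbb EM\le\mathbb E\operatorname{tr}\phi(D)\le\operatorname{tr}(e^{uT/8}-I)\le\kappa e^{u/8}.$$
For $u\ge8$ we have $\phi(u/4)\ge e^{u/4}/2$, which finishes the proof. ∎

Under $(P_\alpha)$, integrating over $\tau$ gives, for every integer $j\ge1$,
$$\mathbb E\operatorname{tr}Q_m^j\le6jA\int_0^\infty\tau^{j-1-1/\alpha}e^{-m\tau^{1/\alpha}/(8A)}d\tau=C_{j,\alpha}A^{j\alpha}m^{1-j\alpha}.\tag{1}$$
The function $f^*-\sum_if^*(X_i)L_i$ is the $H$-projection of $f^*$ onto $N_n$. Hence $\mathbb EB_n\le\|f^*\|_H^2\,\mathbb E\operatorname{tr}Q_n\to0$.

**Leaving one point out.** Put $Y=X_n$, $N=N_{n-1}$, $Q=Q_{n-1}$ and $\lambda=n^{-\alpha}$. Let $g_y$ be the $H$-projection of $k_y=k(y,\cdot)$ onto $N$, and let
$$q(y)=\|g_y\|_H^2=g_y(y)=\sup\{f(y)^2:f\in N,\ \|f\|_H\le1\}.$$
Then $L_n=g_Y/q(Y)$ and $Q=\int g_y\otimes g_y\,d\mu(y)$. Define
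$$Z(y)=\frac{q(y)}{n\lambda},\qquad\Lambda_j(y)=\frac{\langle Q^jg_y,g_y\rangle_H}{\lambda^jq(y)},\qquad\Lambda=\Lambda_1,\qquad W=\frac\Lambda Z .$$
When the argument is omitted, it is $Y$. Thus $W=n\|L_n\|^2$, and $\mathbb EV_n=\mathbb EW$ by exchangeability. Jensen's inequality and (1) give
$$\mathbb E[Z\Lambda^j]\le\mathbb E[Z\Lambda_j]=\frac{\mathbb E\operatorname{tr}Q^{j+1}}{n\lambda^{j+1}}\le C_j .\tag{2}$$

**Lemma 6.** Under $(P_\alpha)$:

1. $\mathbb P(Z<t)\le Ct^{1/(\alpha-1)}$ for all $t>0$.
2. $Z\le2A\Lambda^{1-1/\alpha}$.
3. Every positive moment of $\Lambda$ and of $Z$ is bounded uniformly in $n$.

*Proof.* (1) Let $e_1,\dots,e_r$, with $r<n$, be an orthonormal basis of $N^\perp$, both taken in the inner product of $\|\cdot\|_\tau$. Since $\tau\|f\|_H^2\le\|f\|_\tau^2$,
$$q(y)\ge\tau\Big(K_\tau(y,y)-\sum_ie_i(y)^2\Big),\qquad\int\sum_ie_i^2\,d\mu\le n .$$
For $\tau\le1$, Markov's inequality gives
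$$\mu\{q<\tau^{1-1/\alpha}/(2A)\}\le2An\tau^{1/\alpha}.$$
Take $\tau=\lambda(2At)^{\alpha/(\alpha-1)}$ if $2At\le1$. For larger $t$ the claim is trivial. In particular $q(Y)>0$ almost surely, so by induction the Gram matrix is invertible and the interpolant exists.

(2) For every $\tau>0$,
$$q(Y)^2=g_Y(Y)^2\le K_\tau(Y,Y)\|g_Y\|_\tau^2\le A\tau^{-1/\alpha}q(Y)(\lambda\Lambda+\tau).$$
Letting $\tau\to0$ shows that $\Lambda>0$. Now take $\tau=\lambda\Lambda$.

(3) Choose an integer $r>\alpha$. By Hölder's inequality,
$$\mathbb E\Lambda^j\le\big(\mathbb E[Z\Lambda^{jr}]\big)^{1/r}\big(\mathbb EZ^{-1/(r-1)}\big)^{1-1/r}.$$
Both factors are bounded, by equation (2) and part 1. Part 2 then bounds the moments of $Z$. ∎

Part 2 gives $W\ge cZ^{1/(\alpha-1)}$, so $\mathbb EW\ge c$ by part 1. Part 3 and Hölder's inequality give the criterion
$$\sup_n\mathbb EZ^{-b}<\infty\text{ for some }b>1\quad\Longrightarrow\quad\sup_n\mathbb EW^{b'}<\infty\text{ for }1\le b'<b.\tag{3}$$
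If $\alpha<2$, part 1 verifies the hypothesis for any $1<b<1/(\alpha-1)$. This proves Theorem 1. ∎

## 3. Proof of Theorem 2

Put $h=n^{-1/d}$, so that $\lambda=h^{2s}$ and $n\lambda=h^{2\nu}$. The Gagliardo–Nirenberg inequalities on $\mathcal X$ state that, for $0<\beta<\min(\nu,1)$ and $\theta=(\beta+d/2)/s$,
$$\|f\|_\infty\le C\|f\|^{1-1/\alpha}\|f\|_H^{1/\alpha},\qquad[f]_{C^\beta}\le C\|f\|^{1-\theta}\|f\|_H^\theta .$$
They give the upper bound in $(P_\alpha)$, and also
$$\|f\|_{L^\infty(\mathcal X)}+h^\beta[f]_{C^\beta(\mathcal X)}\le C\sqrt n\,\|f\|_\lambda .\tag{4}$$

Let $\varphi$ be smooth and supported in the unit ball of the ambient Euclidean space. For $r\le1$, interpolation between $L^2$ and $H^{\lceil s\rceil}$ gives
$$\|\varphi((\cdot-y)/r)\|_H^2\le Cr^{-2\nu}\|\varphi\|_{C^{\lceil s\rceil}}^2 .\tag{5}$$
Fix a smooth $\chi$ that equals 1 on $B(0,1/4)$ and is supported in $B(0,1/2)$. With $r=\tau^{1/(2s)}$, we get $\|\chi((\cdot-y)/r)\|_\tau^2\le C\tau^{1/\alpha}$. This is the lower bound in $(P_\alpha)$.

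Now let $d\ge3$, and put $z_i=(X_i-Y)/h$ for $i<n$. The function
$$\varphi(z)=\chi(z)\prod_{|z_i|<1}\frac{\langle z_i-z,z_i\rangle}{|z_i|^2}$$
equals 1 at 0 and vanishes at every $z_i$. Since $C^{\lceil s\rceil}$ is a Banach algebra, (5) gives
$$Z^{-1}\le C\prod_{|z_i|<1}C|z_i|^{-2}.$$
The $z_i$ are independent given $Y$. So for $1<b<d/2$,
$$\mathbb EZ^{-b}\le C\Big(1+\frac Cn\int_0^1r^{d-1-2b}dr\Big)^{n-1}\le C .$$
Apply (3). ∎

## 4. The local limit

In case (E), rescale space and multiply $k$ by a constant, so that we may take $H=H^s(\mathbb R^d)$ with $\|f\|_H=\|(1-\Delta)^{s/2}f\|_2$. This does not change $V_n$.

**Proposition 7.** In cases (E) and (S), $(W,Z)$ converges in law to a pair $(W_\infty,Z_\infty)$ of finite positive random variables. The pair $(n\|L_n\|^2,n\|L_{n-1}\|^2)$ converges in law to two independent copies of $W_\infty$. In case (E), or if $c_+=c_-$, $W_\infty$ has the law of $\|u_\Pi\|_2^2$.

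*Proof.* **Step 1: coordinates.** In case (E), put $E=\mathbb R^d$ and $U_nf=f(Y+h\,\cdot)$.

In case (S), let $E$ consist of two copies of $\mathbb R^d$. Map the hemisphere centered at $Y$ to the first copy by the equal-area azimuthal chart, dilated by $1/h$. Map the opposite hemisphere to the second copy, so that the antipodal map becomes the exchange of the copies. Let $U_nf$ be $f$ in these coordinates, extended by zero.

In both cases $Y$ corresponds to a point $0\in E$. Let $\Pi_n$ be the image of $\{X_i:i<n\}$. For $u=U_nf$, put
$$\mathcal E_n(u)=n\lambda\|f\|_H^2,\qquad\mathcal M_n(u)=n\|f\|^2 .$$
The limiting forms on $H^s(E)$ are
$$\mathcal E(u)=\|B(-\Delta)^{s/2}u\|_2^2,\qquad\mathcal M(u)=\int_Ep_\infty u^2 .$$
In case (E), $B=I$ and $p_\infty=p(Y)$. In case (S), $p_\infty$ equals $p(Y)$ and $p(-Y)$ on the two copies. There $B$ multiplies the parts of a function that are even and odd under the exchange by $c_+^{-1/2}$ and $c_-^{-1/2}$.

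Almost surely $Y$ is a Lebesgue point of $p$, as is $-Y$ in case (S). Then $U_np\to p_\infty$ in $L^1_{\rm loc}$. So, on bounded sets, $\Pi_n$ converges in total variation to a Poisson process $\Pi_\infty$ of intensity $p_\infty$. We may therefore couple all sample sizes, with a common $Y$, so that $\Pi_n=\Pi_\infty$ on balls of radius tending to infinity, with probability tending to one.

**Step 2: convergence of the forms.** For such a $Y$ we claim:

(i) If $\varphi\in C_c^\infty(E)$, then $\mathcal E_n(\varphi)\to\mathcal E(\varphi)$ and $\mathcal M_n(\varphi)\to\mathcal M(\varphi)$.

(ii) If $\mathcal E_n(u_n)+\mathcal M_n(u_n)$ is bounded, a subsequence converges locally uniformly to some $u\in H^s(E)$. Along it, $\mathcal E(u)\le\liminf\mathcal E_n(u_n)$ and $\mathcal M(u)\le\liminf\mathcal M_n(u_n)$.

Compactness follows from (4) and the Arzelà–Ascoli theorem. The claims about $\mathcal M$ follow from $U_np\to p_\infty$, and they show $u\in L^2$. It remains to treat $\mathcal E$.

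In case (E), $\mathcal E_n(u)=\|(h^2-\Delta)^{s/2}u\|_2^2$, which gives (i). For an integer $j\ge s/2$ and $\varphi\in C_c^\infty$, Cauchy–Schwarz and passage to the limit give
$$\Big|\int u\,(-\Delta)^j\varphi\Big|\le\liminf\mathcal E_n(u_n)^{1/2}\,\|(-\Delta)^{j-s/2}\varphi\|_2 .$$
Since $u\in L^2$, this extends to $\varphi\in H^{2j}$. Take $\hat\varphi=|\omega|^{2s-2j}\hat u\,1_{1/R<|\omega|<R}$ and let $R\to\infty$ to get (ii).

In case (S), let $D_n$ be the operator $-h^2\Delta_{\mathbb S^d}$ transported by $U_n$. Extend it by zero on the orthogonal complement of $U_nL^2(\mathbb S^d)$. It is self-adjoint on $L^2(E)$, because the charts preserve area.

Harmonics of degree $\ell$ have parity $(-1)^\ell$. As $\ell\to\infty$, uniformly in $n$,
$$\lambda/b_\ell=(c_\pm^{-1}+o(1))\big(h^2\ell(\ell+d-1)\big)^s .$$
For fixed $\ell$, both $\lambda/b_\ell$ and $(h^2\ell(\ell+d-1))^s$ are $O(h^{2s})$. Therefore
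$$\mathcal E_n(u_n)=\|BD_n^{s/2}u_n\|_2^2+o(1)$$
whenever $\|u_n\|_2$ and either side are bounded.

For $\varphi\in C_c^\infty$ and integers $j\ge1$, we have $D_n^j\varphi\to(-\Delta)^j\varphi$ in $L^2$, since the rescaled metric converges smoothly to the flat one. Hence
$$(D_n+1)^{-1}(1-\Delta)\varphi-\varphi=(D_n+1)^{-1}(-\Delta-D_n)\varphi\to0 .$$
As $(1-\Delta)C_c^\infty$ is dense, this is strong resolvent convergence. It implies $F(D_n)\to F(-\Delta)$ strongly for every bounded continuous $F$ [13, Theorem VIII.20].

Take $F(x)=\min(x^{s/2},R)$. Then (i) follows from
$$\|(D_n^{s/2}-F(D_n))\varphi\|_2\le R^{-1}\|D_n^s\varphi\|_2\le C/R .$$
In (ii), $u_n$ is bounded in $L^2$, so $F(D_n)u_n\rightharpoonup F(-\Delta)u$. Use weak lower semicontinuity and the fact that $B$ commutes with $D_n$, and let $R\to\infty$.

**Step 3: the regularized problem.** Call $u\in H^s(E)$ *admissible* if $u(0)=1$ and $u|_{\Pi_\infty}=0$. For $t\ge0$, let $e(t)$ be the infimum of $\mathcal E+t\mathcal M$ over admissible functions. Define $e_n(t)$ likewise from $\mathcal E_n$, $\mathcal M_n$ and $\Pi_n$.

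Smooth compactly supported admissible functions are dense among admissible functions. To see this, cut off, mollify, and correct the finitely many affected values with fixed bumps. So (i) and (ii), applied along subsequences on which the coupling eventually succeeds almost surely, give $e_n(t)\to e(t)$ in probability for each $t>0$.

**Step 4: removing the regularization.** Let $\varrho$ be the spectral probability measure of $Q/\lambda$ at the unit vector $g_Y/\|g_Y\|_H$. Its moments are the $\Lambda_j$. Solving the quadratic minimization gives
$$e_n(t)=\frac1{ZI(t)},\qquad I(t)=\int\frac{d\varrho(x)}{1+tx}.$$
We have $(1+t\Lambda)^{-1}\le I(t)\le1-t\Lambda+t^2\Lambda_2$ and $1/I\ge2-I$. Hence
$$0\le Z^{-1}+tW-e_n(t)\le t^2\Lambda_2/Z .\tag{6}$$
The variables $\Lambda_2/Z$ are tight, by (2) and Lemma 6.

By (6), $(e_n(2t)-e_n(t))/t$ approximates $W$, and $2e_n(t)-e_n(2t)$ approximates $Z^{-1}$, in probability as $t\downarrow0$, uniformly in $n$. So $W$ and $Z^{-1}$ converge in probability. Their limits $W_\infty$ and $Z_\infty^{-1}$ are finite and positive by Lemma 6. The function $e$ is concave, and $e(0)=\inf_{t>0}e(t)$. Passing to the limit in (6) therefore gives, almost surely,
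$$e(0)=Z_\infty^{-1},\qquad e'(0+)=W_\infty .$$

Let $u_t$ be the minimizer for $e(t)$, $t>0$. Then
$$\mathcal M(u_t)\le\frac{e(t)-e(0)}t\le W_\infty .$$
So $u_t$ has a weak $H^s$ limit point $u$ as $t\downarrow0$. It is admissible, minimizes $\mathcal E$, and has $\mathcal M(u)\le W_\infty$. The inequality $e(t)\le e(0)+t\mathcal M(u)$ gives the reverse bound. Thus $W_\infty=\mathcal M(u)$, and $u$ is unique by strict convexity.

If $c_+=c_-$, the two copies decouple and $u$ vanishes on the second. In that case and in case (E), dilating by $p(Y)^{1/d}$ identifies $W_\infty$ with $\|u_\Pi\|_2^2$.

Finally, almost surely $X_n$ and $X_{n-1}$ are distinct and, on the sphere, not antipodal. Given these two points, the rescaled processes around them converge jointly, in total variation on bounded sets, to independent Poisson processes. Couple both as in Step 1. The argument above then gives two independent limits. ∎

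## 5. The borderline Matérn kernels

By (3), $W$ is uniformly integrable if $d\ge3$ or $\alpha<2$. The remaining finite cases need a cancellation at close pairs of points.

**Proposition 8.** In case (E), $W$ is uniformly integrable if $d=1$ and $1/2\le\nu<3/4$, or if $d=2$ and $\nu=1$.

We first construct a truncated Green function. Put $\mathcal L_r=(r^2-\Delta)^s$.

**Lemma 9.** For these $(d,\nu)$, let $0<r\le1$ and $|v|\le1/8$. There is $w\in H^s$, supported in $B(0,1)$, such that
$$w(0)=0,\qquad|w|\le C|v|,\qquad\mathcal L_rw=\delta_v-\delta_0-\psi,\qquad|\psi(z)|\le C|v|(1+|z|)^{-d-2s}.$$
The constant does not depend on $r$ or $v$.

*Proof.* All bounds below are uniform in $r$. First, $\mathcal L_r$ maps bounded sets of Schwartz functions to functions that are $O((1+|z|)^{-d-2s})$, together with their derivatives. Indeed, frequencies $|\omega|\gtrsim1$ contribute a Schwartz function. Split the other frequencies smoothly into a ball of radius about $r$ and dyadic shells. On a piece of radius $t$, the $j$th derivatives of the symbol are $O(t^{2s-j})$. The piece therefore contributes $O(t^{d+2s}(1+t|z|)^{-M})$ for every $M$, and we sum over dyadic $t\le1$.

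Let $\zeta\in C_c^\infty$ be even and equal to 1 near 0. Define $\hat\Phi_0=(1-\zeta)(r^2+|\omega|^2)^{-s}$. This is a symbol of order $-2s$, so $(1-\chi)\Phi_0$ is bounded in the Schwartz space.

The function $\Phi_0$ is Lipschitz. If $\nu>1/2$, this holds because $|\omega|\hat\Phi_0$ is integrable. If $d=s=1$, it holds because $\Phi_0''=r^2\Phi_0-\delta_0+\check\zeta$ is a finite measure.

Now $\Phi=\chi\Phi_0$ satisfies $\mathcal L_r\Phi=\delta_0-\Psi$, where $\Psi=\check\zeta+\mathcal L_r((1-\chi)\Phi_0)$. With $c_v=\Phi(-v)-\Phi(0)=O(|v|)$, take
$$w=\Phi(\cdot-v)-\Phi-c_v\chi,\qquad\psi=\Psi(\cdot-v)-\Psi+c_v\mathcal L_r\chi .\qquad∎$$

*Proof of Proposition 8.* All indices run over $1,\dots,n-1$. Put
$$r_i=\min\Big(h,\min_{j\ne i}|X_i-X_j|\Big),\qquad\rho_i=r_i/h,\qquad\delta(y)=\min_i|y-X_i| .$$
Call $y$ *close* if $|y-X_i|<r_i/8$ for some $i$. By (5),
$$Z(y)\ge c\min(1,\delta(y)/h)^{2\nu}.\tag{7}$$

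If $Y$ is not close and $\delta(Y)<th$ with $t\le1/8$, then two design points lie within $9th$ of $Y$. This has probability $O(t^{2d})$. Since $\nu<d$, (7) and Hölder's inequality show that $W1_{\{Y\text{ not close}\}}$ is uniformly integrable. On $\{\delta(Y)\ge\eta h\}$ we have $W\le C_\eta\Lambda$. So it suffices to prove
$$\lim_{\eta\downarrow0}\sup_n\mathbb E[W;\ Y\text{ close},\ \delta(Y)<\eta h]=0 .\tag{8}$$

**A pointwise bound.** Let $y=X_i+r_iv$ with $|v|<1/8$. Take $w$ from Lemma 9 with $r=r_i$, and put $\tilde w=r_i^{2\nu}w((\cdot-X_i)/r_i)$. Then $\tilde w\in N$. Since $\mathcal L_1k_x=\delta_x$,
$$\tilde w=k_y-k_{X_i}-\int\psi(z)k_{X_i+r_iz}\,dz .$$
Projecting onto $N$ gives $g_y=\tilde w+\int\psi(z)g_{X_i+r_iz}\,dz$.

For $x\in\mathbb R^d$, put $\Gamma(x)=\|g_x\|^2/h^{4\nu+d}=\Lambda(x)Z(x)$. By Cauchy–Schwarz,
$$\Gamma(y)\le C|v|^2S_i,\qquad S_i=\rho_i^{4\nu+d}+\int(1+|z|)^{-d-2s}\,\Gamma(X_i+r_iz)\,dz .$$

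If $d=1$, (7) gives $Z(y)\ge c\rho_i^{2\nu}|v|^{2\nu}$. If $d=2$ and $\nu=1$, use the test function
$$\varphi(z)=\chi(z)\frac{\langle z,v\rangle}{|v|}\log\frac1{|v|^2+|z|^2}.$$
It has $\varphi(0)=0$ and $\varphi(v)\ge|v|\log(1/|v|)$. Its second derivatives are $O(1/(|v|+|z|))$, so $\|\varphi\|_{H^2}^2\le C\log(1/|v|)$. Rescaling gives $Z(y)\ge c\rho_i^2|v|^2\log(1/|v|)$.

Since $W=\Gamma/Z^2$, we obtain
$$W(y)\le C\rho_i^{-4\nu}S_iF(v),\qquad F(v)=\begin{cases}|v|^{2-4\nu},&d=1,\\ |v|^{-2}\log^{-2}(1/|v|),&d=2.\end{cases}$$
In both cases $F$ is integrable on $B(0,1/8)$.

On the event in (8), $|v|<\min(1/8,\eta/\rho_i)$. Separate the cases $\rho_i\ge\sqrt\eta$ and $\rho_i<\sqrt\eta$. This shows that the integral of $F$ over that set is at most $\varepsilon(\eta)\rho_i^{-1/50}$, where $\varepsilon(\eta)\to0$ is deterministic. Since $dy=n^{-1}\rho_i^d\,dv$, (8) follows from
$$\frac1n\,\mathbb E\sum_i\rho_i^{d-4\nu-1/50}S_i\le C .\tag{9}$$

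**Proof of (9).** The first term of $S_i$ contributes at most 1. Put $\beta=\nu-1/100$. Let $J(x)=1+\Lambda(x)$ on $\mathcal X$, and $J(x)=h^{-1/100}(1+\|Q\|_{\rm op}/\lambda)$ outside $\mathcal X$. Then
$$\Gamma(x)\le CJ(x)^2\big(|x-X_i|/h\big)^{2\beta}.$$
On $\mathcal X$, this follows by applying (4) to $g_x$, because $q(x)=g_x(x)-g_x(X_i)$ and $\|g_x\|_\lambda^2=\lambda q(x)(1+\Lambda(x))$. Outside $\mathcal X$, use $q(x)\le\|k_x-k_{X_i}\|_H^2\le C|x-X_i|^{2\beta}$.

Let $\gamma=2\nu+1/25$. We have $d+2s-2\beta>2d$ and $r_i\le h$. So the rest of (9) is at most
$$C\,\mathbb E\sum_i\int\rho_i^{-\gamma}\Big(1+\frac{|x-X_i|}{r_i}\Big)^{-d}\cdot J(x)^2\Big(1+\frac{|x-X_i|}h\Big)^{-d}dx .$$
Put $G(x)=\sum_i(1+|x-X_i|/h)^{-5d}$. Hölder's inequality with exponents $5/4$ and $5$ bounds this by
$$C\big(\mathbb E\rho_1^{\,d-5\gamma/4}\big)^{4/5}\Big(\mathbb E\int J^{10}G\,dx\Big)^{1/5}.$$

The first factor is bounded, because $\mathbb P(\rho_1<t)\le Ct^d$ and $5\gamma/4<2d$. In the second factor, the integral over $\mathcal X$ is bounded by Cauchy–Schwarz, Lemma 6 and $\sup_x\mathbb EG(x)^2\le C$.

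For the exterior, $G_0=\int_{\mathcal X^c}G$ satisfies $G_0\le C$. It also satisfies $\mathbb EG_0\le Ch$, because the $t$-neighborhood of a Lipschitz boundary has volume $O(t)$ inside $\mathcal X$. By (1), $\mathbb E(\|Q\|_{\rm op}/\lambda)^j\le C_jn$ for every $j$, so every fixed moment of $\|Q\|_{\rm op}/\lambda$ is at most $n^{o(1)}$. By Cauchy–Schwarz, the exterior contributes at most $h^{-1/10}n^{o(1)}h^{1/2}\to0$. ∎

## 6. Proofs of Theorem 4(a) and Theorem 3

**Theorem 4(a).** In every listed case, $W$ is uniformly integrable by Section 2, Section 3 or Proposition 8. So $\Theta(d,\nu)<\infty$ by Proposition 7.

The other cases are $d=1$, $\nu\ge3/4$, where we put $\beta=3/4$, and $d=2$, $\nu>1$, where we put $\beta=1$. In both, $H^s\subset C^{0,\beta}$ and $4\beta-2=d$. Divergence comes from close pairs, a mechanism that also appears for univariate ReLU networks in [14].

Consider the event that $\Pi$ has exactly one point $z$ in $B(0,1)$. Put $\delta=|z|$, $u=u_\Pi$, $\mathcal E(u)=\|(-\Delta)^{s/2}u\|_2^2$ and
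$$\varphi(x)=\chi(x)\langle z-x,z\rangle/|z| .$$
The function $\varphi-\delta u$ vanishes on $\Pi\cup\{0\}$. Minimality of $u$ therefore gives
$$\delta\,\mathcal E(u)=\int u\,(-\Delta)^s\varphi\le C\|u\|_2 .$$
By the Sobolev embedding,
$$1=|u(0)-u(z)|^2\le C\delta^{2\beta}\big(\mathcal E(u)+\|u\|_2^2\big)\le C\big(\delta^{2\beta-1}\|u\|_2+\delta^{2\beta}\|u\|_2^2\big).$$
Hence $\|u\|_2\ge c\min(\delta^{1-2\beta},\delta^{-\beta})=c\,\delta^{-d/2}$. Given the event, $z$ is uniform in the ball. So
$$\Theta(d,\nu)\ge c\int_{|z|<1}|z|^{-d}dz=\infty .\qquad∎$$

**Theorem 3.** We use the standard second-moment argument for Poisson local limits; see Penrose and Yukich [15]. By exchangeability and Proposition 7, for every $M$,
$$\frac1n\sum_i\min(n\|L_i\|^2,M)\to\mathbb E\min(W_\infty,M)\quad\text{in }L^2 .$$
Put $\Theta=\mathbb EW_\infty>0$. If $\Theta=\infty$, letting $M\to\infty$ gives $V_n\to\infty$ in probability, and so $\mathbb EV_n\to\infty$. In all other cases of (E), and always in (S), we have shown that $W$ is uniformly integrable. Then $\Theta<\infty$ and $V_n\to\Theta$ in $L^1$. Finally, $\mathbb EB_n\to0$ by Theorem 1. ∎

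## 7. Proof of Theorem 4(b)

Here $a=\alpha-1\le1/8$, and $c$ and $C$ are absolute. By Theorem 3 we may compute in case (S), with $\mu$ uniform and $b_\ell$ proportional to $(1+\ell)^{-2s}$. Normalize $k$ so that its Mercer eigenvalues satisfy $\lambda_j\sim j^{-\alpha}$.

**An exact identity.** Since $N_{n-1}=N_n\oplus\mathbb Rg_Y$,
$$\operatorname{tr}Q_{n-1}-\operatorname{tr}Q_n=n^{-\alpha}\Lambda,\qquad\mathbb E\operatorname{tr}Q_{n-1}=n^{-a}\,\mathbb EZ .$$
By Lemma 6 and Proposition 7, $\mathbb E\Lambda\to\mathbb E[W_\infty Z_\infty]$ and $\mathbb EZ\to\mathbb EZ_\infty$. Summing the first identity from $n$ to infinity gives
$$\mathbb E[W_\infty Z_\infty]=a\,\mathbb EZ_\infty .\tag{10}$$
So the Gaussian prediction $a$ is exactly the $Z_\infty$-weighted mean of $W_\infty$. We show that this weight is nearly constant.

**Two moment bounds.** Eigenvalue interlacing gives $\operatorname{tr}Q_m\ge\sum_{j>m}\lambda_j$. Hence $\mathbb EZ_\infty\ge1/a\ge1$.

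By rotation invariance, as $\tau\to0$,
$$K_\tau(x,x)=\sum_j\frac{\lambda_j}{\lambda_j+\tau}\sim\tau^{-1/\alpha}\int_0^\infty\frac{dx}{1+x^\alpha}.$$
The integral is less than $2/a$. So in (1) we may use $A=2/a$ for $\tau$ below some $\tau_0>0$. The range $\tau>\tau_0$ contributes an amount exponentially small in $m$. Now (2) and Fatou's lemma give
$$\mathbb E[W_\infty^2Z_\infty^3]\le Ca^{-6}.\tag{11}$$

**Concentration of the weight.** Recall that $Z_\infty=1/e(0)$. Adding points to the Poisson process decreases it, and dilating the process by $t$ multiplies it by $t^{2\nu}$. The union of $m$ independent copies of the process has the law of one copy dilated by $m^{-1/d}$. Hence $m^{-a}Z_\infty$ is stochastically at most the minimum of $m$ independent copies of $Z_\infty$.

Let $z_0$ be a median of $Z_\infty$, and put $\zeta=Z_\infty/z_0$. For every integer $m\ge1$, it follows that
$$\mathbb P(\zeta>m^a)\le2^{-m},\qquad\mathbb P(\zeta<m^{-a})\le1-2^{-1/m}\le1/m .$$
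Since $a\le1/8$, we get $\mathbb E\zeta^4+\mathbb E\zeta^{-6}\le C$. Thus $z_0=\mathbb EZ_\infty/\mathbb E\zeta\ge c$, and (11) gives $\mathbb E[W_\infty^2\zeta^3]\le Ca^{-6}$.

Take $m=\lceil a^{-20}\rceil$ and $\Omega=\{m^{-a}\le\zeta\le m^a\}$, so that $\mathbb P(\Omega^c)\le2a^{20}$. By Hölder's inequality,
$$\mathbb E[W_\infty(1+\zeta);\Omega^c]\le\big(\mathbb E[W_\infty^2\zeta^3]\big)^{1/2}\big(\mathbb E[(1+\zeta)^4\zeta^{-6}]\big)^{1/4}\,\mathbb P(\Omega^c)^{1/4}\le Ca^2 .$$
On $\Omega$, both $\zeta$ and $1/\zeta$ equal $1+O(a\log(1/a))$. By Cauchy–Schwarz on $\Omega^c$, so does $\mathbb E\zeta$. Identity (10) says $\mathbb E[W_\infty\zeta]=a\,\mathbb E\zeta$. Therefore
$$\Theta(d,\nu)=\mathbb EW_\infty=a+O\big(a^2\log(1/a)\big).\qquad∎$$
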